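\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Complete asymptotics of the energy-critical ground state]{Complete asymptotic expansions for the ground state of the energy-critical Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the ground state of the energy-critical Gross--Pitaevskii equation with a harmonic potential, the dependence of the eigenvalue parameter on a large supremum norm is known to leading order. We prove that it has an asymptotic expansion to all orders in every real dimension $d>2$, and that the expansion can be differentiated term by term. At least two terms are computed in every dimension. For $d=4$, all logarithmic corrections are summed by an explicit equation. We also show that the product of the Aubin--Talenti solution and a confluent hypergeometric function approximates the ground state with a small relative error in the whole space. The proof is a shooting argument with a Pohozaev integral as the matching condition.
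\end{abstract}

\maketitle

\section{Introduction}

This paper concerns positive radial solutions of the energy-critical Gross--Pitaevskii equation
\begin{equation}\label{GP}
(-\Delta+|x|^2)u-|u|^{2p}u=\lambda u,\qquad p=\frac{2}{d-2}.
\end{equation}
On functions of $r=|x|$ we have $\Delta=\partial_r^2+\frac{d-1}{r}\partial_r$, so $d$ may be any real number larger than $2$. A \emph{ground state} is a positive solution $u\in C^2[0,\infty)$ with $u'(0)=0$ and $u(r)\to0$ as $r\to\infty$. Its two ends are described by the parameters
\[
b:=u(0),\qquad c:=\lim_{r\to\infty}u(r)\,e^{\frac12r^2}r^{\frac{d-\lambda}{2}}.
\]

In integer dimensions $d\ge3$, a ground state exists exactly for $\lambda\in(\lambda_*,d)$, where $\lambda_*:=\max\{4-d,0\}$, and it is unique \cite{Selem,SK,SW}. Pelinovsky, Wei and Wu \cite{PWW} used variational estimates to find the leading order of its concentration rate as $\lambda\to\lambda_*$ in each of these dimensions. Pelinovsky and Sobieszek \cite{PS} adapted the shooting method of \cite{BFPS} to the critical exponent. For $d>4$ they obtained the leading term of $\lambda(b)$ as $b\to\infty$ with an explicit constant, and pointwise bounds on three ranges of $r$. Their matching breaks down for $d\le4$, and they left this range open for the shooting method \cite[Remark 1.2]{PS}.

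The analogous question on bounded domains goes back to Brezis and Nirenberg \cite{BN}. Atkinson and Peletier \cite{AP} studied the eigenvalue as a function of the supremum norm in a ball. Blow-up rates and refined profiles in general domains can be found in \cite{FKK,HLWW,KL3,KL}. We know of no earlier expansion of $\lambda(b)$ to all orders, either for (\ref{GP}) or in a ball.

Our aim is to obtain such an expansion for (\ref{GP}) and every $p>0$. We set
\[
\nu:=\frac1p=\frac{d-2}{2},\qquad K:=d(d-2),\qquad \delta:=Kb^{-2p},\qquad L:=\log\frac1\delta,\qquad \alpha:=\frac{d-\lambda}{4}.
\]
The near and far fields are described by the Aubin--Talenti solution and the Tricomi function $\mathfrak U$ through
\begin{equation}\label{UG}
U_b(r):=\frac{(K\delta)^{\nu/2}}{(\delta+r^2)^{\nu}},\qquad
G(z;\lambda):=\frac{\Gamma(\alpha)}{\Gamma(\nu)}\,z^\nu e^{-z/2}\,\mathfrak U(z;\alpha,\nu+1).
\end{equation}
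These are normalized by $U_b(0)=b$ and $G(0;\lambda)=1$. Two more conventions are needed:
\begin{itemize}
\item $S:=\{i+j|\nu-1|:\ i,j\in\NN_0\}$, where $\NN_0=\{0,1,2,\dots\}$;
\item $f\simeq\sum_{\sigma\in S}\delta^\sigma P_\sigma(L)$ means that $f-\sum_{\sigma\le N}\delta^\sigma P_\sigma(L)=\OO(\delta^N)$ as $\delta\to0$, for every $N$.
\end{itemize}

\begin{theorem}\label{thm-main}
Let $d>2$ be real. For every sufficiently large $b$ there is exactly one $\lambda=\lambda(b)\in\mathbb R$ for which \eqref{GP} has a ground state $u_b$ with $u_b(0)=b$. As $b\to\infty$, we have $\lambda(b)\to\lambda_*$ and
\begin{equation}\label{full}
\lambda(b)\simeq\sum_{\sigma\in S}\delta^\sigma P_\sigma(L),\qquad
b\,c(b)\simeq\sum_{\sigma\in S}\delta^\sigma \tilde P_\sigma(L).
\end{equation}
The coefficients $P_\sigma,\tilde P_\sigma$ are polynomials if $d\ne4$, and are meromorphic at $L=\infty$ if $d=4$. Both expansions can be differentiated term by term any number of times. Furthermore,
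\begin{equation}\label{profile}
\sup_{r\ge0}\left|\frac{u_b(r)}{U_b(r)\,G(r^2;\lambda(b))}-1\right|=
\begin{cases}\OO(\delta L),&2<d\le4,\\ \OO(\delta),&d>4.\end{cases}
\end{equation}
\end{theorem}

To state the first terms, let $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$, and put
\begin{gather*}
B(\lambda):=\frac{\Gamma(-\nu)\,\Gamma\big(\frac{1+\nu}{2}-\frac\lambda4\big)}{\Gamma(\nu)\,\Gamma\big(\frac{1-\nu}{2}-\frac\lambda4\big)},\qquad
B_0:=\frac{\Gamma(-\nu/2)}{4^\nu\,\Gamma(\nu/2)},\qquad
\kappa:=\frac{2\,\Gamma(2\nu+1)}{\Gamma(\nu)\Gamma(\nu-1)},\\
A:=\frac{2(\nu+1)}{\nu-2},\qquad
J:=(2+p)\,\Gamma(1-\nu)\int_0^1t^{\nu-1}(1-t)(2+p-t)^\nu\,dt .
\end{gather*}
Each quantity is used only where it is finite.

\begin{theorem}\label{thm-terms}
As $b\to\infty$, the function $\lambda=\lambda(b)$ satisfies
\begin{align}
&B(\lambda)+\kappa^{-1}\lambda\,\delta^{1-\nu}+J\delta=\OO(\delta^{2-\nu}L),&&2<d<4,\label{t1}\\
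&\lambda\left[L-2-2\gamma-\psi\big(1-\tfrac\lambda4\big)\right]=2+\OO(\delta L),&&d=4,\label{t2}\\
&\lambda=-\kappa B(\lambda)\,\delta^{\nu-1}+A\delta+\OO(\delta^\nu),&&4<d<6,\label{t3}\\
&\lambda=6\delta\left(L+\log4-\gamma-\tfrac73\right)+\OO(\delta^2L^2),&&d=6,\label{t4}\\
&\lambda=A\delta-\kappa B_0\,\delta^{\nu-1}+o(\delta^{\nu-1}),&&6<d<10,\label{t5}\\
&\lambda=5\delta-\tfrac{105}{4}\,\delta^3L+o(\delta^3L),&&d=10,\label{t6}\\
&\lambda=A\delta-\frac{3(\nu+1)(3\nu-4)(\nu^2-\nu+2)}{2\nu(\nu-2)^3(\nu-3)(\nu-4)}\,\delta^3+o(\delta^3),&&d>10.\label{t7}
\end{align}
\end{theorem}

\begin{remark}
For $2<d<4$, relation \eqref{t1} shows that $\delta^{\nu-1}(\lambda(b)-\lambda_*)$ tends to $\frac{2\Gamma(\nu)^2}{\Gamma(2\nu)\Gamma(1-\nu)}$. In the lowest integer dimensions, with $A_5:=\frac{4\Gamma(1/4)}{\pi\Gamma(3/4)}$, Taylor's formula gives
\begin{align*}
d=3:\quad&\lambda(b)=1+2\sqrt{3\pi}\,b^{-2}+\big(12\pi-6\pi\log2-36\sqrt3\big)b^{-4}+\OO(b^{-6}\log b),\\
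d=4:\quad&\lambda(b)=2\big[\log(b^2/8)-2-\gamma\big]^{-1}+\OO\big((\log b)^{-3}\big),\\
d=5:\quad&\lambda(b)=\sqrt{15}\,A_5\,b^{-2/3}+15\big(\tfrac\pi4A_5^2-10\big)b^{-4/3}+\OO(b^{-2}),\\
d=6:\quad&\lambda(b)=144\,b^{-1}\big[\log(b/6)-\gamma-\tfrac73\big]+\OO\big(b^{-2}(\log b)^2\big).
\end{align*}
For $d=4$, equation \eqref{t2} is much more precise than the second line: it determines $\lambda(b)$ up to $\OO(b^{-2})$.
\end{remark}

\begin{remark}
The leading terms of \eqref{t3}--\eqref{t7} are those of \cite[Theorem 1.1]{PS}, and the leading rates for $d=3,4$ are due to \cite{PWW}. For $d>4$, estimate \eqref{profile} gives $u_b=U_b+\OO(b\delta)$ for all $r$, and
\[
u_b(r)=c(b)\,e^{-r^2/2}\,\mathfrak U(r^2;\alpha,\nu+1)\,[1+\OO(\delta+\delta r^{-2})],\qquad r^2\ge\delta .
\]
These imply the three pointwise bounds of \cite{PS}. The power of $\delta$ in \eqref{profile} is optimal, and the factor $L$ cannot be dropped for $d\le4$; see Remark \ref{rem-sharp}. For $d>6$, Proposition \ref{prop-global} shows that the leading term $A\delta$ is a strict upper bound on $\lambda$ for every $b>0$.
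\end{remark}

\begin{remark}
Series in powers and logarithms are familiar from the passage of orbits near a saddle point, where they are called Dulac series; see \cite{Duignan} and the references there. We do not use that theory, and we do not claim that the series \eqref{full} converge.
\end{remark}

The proof uses the two families of solutions from \cite{BFPS,PS}, one regular at the origin and one decaying at infinity. Section \ref{sec-2} collects identities and a priori bounds. Sections \ref{sec-3} and \ref{sec-4} expand the two families in convergent series. In Section \ref{sec-5} we glue them continuously and replace the matching of derivatives by the vanishing of a Pohozaev integral. This condition has a simple root in every dimension, and the freedom to move the gluing point forces the exponents to lie in $S$. Section \ref{sec-6} proves (\ref{profile}) and Theorem \ref{thm-terms}.

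\section{Preliminary results}\label{sec-2}

From now on $u$ and $U_b$ are regarded as functions of $z=r^2$, and $D:=z\frac{d}{dz}$. The letters $C$ and $\eta$ denote positive constants which are independent of $b$ and may change from line to line. Equation (\ref{GP}) becomes
\begin{equation}\label{u-eq}
4z^{-\nu}(z^{\nu+1}u')'+(\lambda-z)u+u^{2p+1}=0,\qquad u(0)=b.
\end{equation}
Its integral form shows in the usual way that the regular solution is unique, and smooth up to $z=0$, as long as it is positive.

The Emden--Fowler variable $\Psi:=z^{\nu/2}u$ satisfies
\begin{equation}\label{Psi-eq}
D^2\Psi-Q\Psi+\tfrac14\Psi^{2p+1}=0,\qquad Q:=\tfrac14(\nu^2-\lambda z+z^2).
\end{equation}
Hence
\begin{equation}\label{energy}
\mathcal E:=(D\Psi)^2-Q\Psi^2+\frac{\Psi^{2p+2}}{4(p+1)}\qquad\text{satisfies}\qquad \mathcal E'=\tfrac14z^\nu(\lambda-2z)u^2 .
\end{equation}

We also write $u=(K\delta)^{\nu/2}w^{-\nu}$, so that $U_b$ corresponds to $w=\delta+z$. This substitution is classical for the critical exponent \cite{Obata}. Since $K=4\nu(\nu+1)$, it gives
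\begin{equation}\label{w-eq}
zww''+(\nu+1)\big(ww'-z(w')^2\big)-\frac{\lambda-z}{4\nu}w^2=(\nu+1)\delta,
\end{equation}
with $w(0)=\delta$ and $w'(0)=1+\lambda\delta/K$. The derivative of (\ref{w-eq}) is equivalent to
\begin{equation}\label{w-third}
\big(z^{\nu+2}w^{-2\nu-1}w''\big)'=\frac{1}{4\nu}z^{\nu+1}w^{-2\nu-1}\big[2(\lambda-z)w'-w\big].
\end{equation}
Inserting $D\Psi/\Psi=\frac\nu2-\nu zw'/w$ into $\mathcal E$ and using (\ref{w-eq}), we also get
\begin{equation}\label{E-w}
(\nu+1)\frac{\mathcal E}{\Psi^2}=\nu^2z^2\frac{w''}{w}+\frac{z(\lambda-z)}{4}.
\end{equation}

\begin{lemma}\label{lem-basic}
If $u$ is a ground state, then $u$ and $u'$ decay exponentially in $z$, we have $0<\lambda<d$ and $\mathcal E>0$ on $(0,\infty)$, and
\begin{gather}
\int_0^\infty z^\nu(\lambda-2z)u^2\,dz=0,\label{Poh}\\
(d-\lambda)\int_0^\infty z^\nu e^{-z/2}u\,dz=\int_0^\infty z^\nu e^{-z/2}u^{2p+1}\,dz.\label{test}
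\end{gather}
\end{lemma}

\begin{proof}
Let $\tau\in(0,\frac12)$, and choose $z_\tau\ge1$ with $(1-4\tau^2)z\ge\lambda+u^{2p}$ for $z\ge z_\tau$. There $e^{-\tau z}$ is a supersolution of (\ref{u-eq}), viewed as a linear equation with the positive potential $z-\lambda-u^{2p}$. The maximum principle gives
\begin{equation}\label{decay}
u(z)\le u(z_\tau)e^{-\tau(z-z_\tau)},\qquad z\ge z_\tau .
\end{equation}
By (\ref{u-eq}), $z^{\nu+1}u'$ converges exponentially fast, and (\ref{decay}) forces the limit to be zero. Thus $\mathcal E$ vanishes at $0$ and at $\infty$. Now (\ref{energy}) gives (\ref{Poh}) and $\lambda>0$. It also gives $\mathcal E>0$, because $\mathcal E$ first increases and then decreases. Testing (\ref{u-eq}) with $z^\nu e^{-z/2}$ gives (\ref{test}), and so $\lambda<d$.
\end{proof}

Comparison with the Aubin--Talenti solution is a standard tool in a ball; cf.\ \cite{AP}. Here it holds on the whole half-line, although $\lambda-z$ changes sign.

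\begin{proposition}\label{prop-global}
For every $b>0$ and every ground state with $u(0)=b$, the function $w$ is convex and $u/U_b$ is strictly decreasing. In particular, $u\le U_b$ and $u'<0$. If $d>6$, then $\lambda<A\delta$.
\end{proposition}

\begin{proof}
By (\ref{E-w}) and $\mathcal E>0$, we have $w''>0$ for $z\ge\lambda$. On $(0,\lambda]$, equation (\ref{u-eq}) gives $u'<0$, that is, $w'>0$. Suppose that $Y:=z^{\nu+2}w^{-2\nu-1}w''$ is negative somewhere. Then $Y<0$ on an interval $(z_1,z_2)\subset(0,\lambda)$ with $Y(z_1)=Y(z_2)=0$. On this interval the bracket in (\ref{w-third}) has derivative $2(\lambda-z)w''-3w'<0$. So $Y'$ cannot pass from negative to positive values, which is a contradiction. Hence $w''\ge0$.

It follows that $(\delta+z)w'-w$ is nondecreasing. It equals $\lambda\delta^2/K>0$ at $z=0$, so $w/(\delta+z)=(U_b/u)^p$ is strictly increasing.

For $\nu>2$, the Beta integral gives $\int_0^\infty z^\nu(A\delta-2z)U_b^2\,dz=0$. Since $u/U_b$ is strictly decreasing, $\int_0^\infty z^\nu(A\delta-2z)u^2\,dz>0$. Comparison with (\ref{Poh}) gives $\lambda<A\delta$.
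\end{proof}

Next we recall facts on the linear part of (\ref{u-eq}) from \cite[Chapters 9 and 13]{AS}. With the Kummer function $\mathfrak M$, let
\begin{align}
M_\pm(z)&:=e^{-z/2}\,\mathfrak M\big(z;\tfrac{1\pm\nu}{2}-\tfrac\lambda4,1\pm\nu\big)\notag\\
&=1-\frac{\lambda z}{4(1\pm\nu)}+\Big(\frac{1}{8(2\pm\nu)}+\OO(\lambda^2)\Big)z^2+\OO(z^3),\label{M}
\end{align}
where $M_-$ is defined for $\nu\notin\NN$. These functions are entire, and they are even if $\lambda=0$. The linear equation has the solutions $M_+$ and $z^{-\nu}G$. At infinity, $M_+$ and $M_+'$ are $\OO(z^Ce^{z/2})$, while $G$ and $G'$ are $\OO(z^Ce^{-z/2})$. For $\nu\notin\NN$,
\begin{equation}\label{G-series}
G=M_-+B(\lambda)z^\nu M_+ .
\end{equation}
For $\nu\in\NN$, the function $G$ is an entire function plus a multiple of $z^\nu M_+\log z$. In all cases $G=1+\OO(z^\eta)$ and $DG=\OO(z^\eta)$ as $z\to0$. With the modified Bessel function $\mathcal K$,
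\begin{equation}\label{G-special}
G(z;0)=\frac{2(z/4)^{\nu/2}}{\Gamma(\nu/2)}\,\mathcal K_{\nu/2}(z/2),\qquad\text{and}\qquad G(z;\lambda_*)=e^{-z/2}\ \text{ if }\nu\le1 .
\end{equation}
For $\operatorname{Re}\lambda<d$, the Laplace integral for $\mathfrak U$ reads
\begin{equation}\label{g}
g(z;\lambda):=e^{z/2}(1+z)^{\alpha-\nu}G(z;\lambda)=\frac{1}{\Gamma(\nu)}\int_0^\infty e^{-s}s^{\alpha-1}\Big(\frac{z+s}{1+z}\Big)^{\nu-\alpha}ds .
\end{equation}
The linear version of (\ref{energy}) is
\begin{equation}\label{Poh-lin}
\int_z^\infty s^{-\nu}(\lambda-2s)G(s)^2\,ds=z^{-\nu}\big[4\nu G\,DG-4(DG)^2-(\lambda z-z^2)G^2\big].
\end{equation}

Finally, let $E\subset\mathbb R$ have finitely many elements below any given number. A continuous function $f$ has an \emph{expansion at $0$ with exponents in $E$} if there are polynomials $P_\sigma$ such that
\[
f(x)=\sum_{\sigma\in E,\ \sigma\le N}x^\sigma P_\sigma(\log x)+\OO(x^N)\quad\text{as }x\to0^+,\quad\text{for every }N .
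\]
Expansions at $\infty$, in decreasing powers $x^\sigma$, are defined in the same way. If $f$ depends on a complex parameter $\lambda$, the coefficients are required to be holomorphic in $\lambda$ and the remainders locally uniform. Expansions are unique, and the following rules are immediate.
\begin{enumerate}
\item[(i)] Exponent sets are added when functions are multiplied.
\item[(ii)] An antiderivative of $f$ has exponents in $(E+1)\cup\{0\}$.
\item[(iii)] If $E\subset[0,\infty)$ is closed under addition and $f=1+\OO(x^\eta)$ at $0$, then every real power of $f$ has exponents in $E$.
\item[(iv)] A function approximated to every order by functions with exponents in $E$ has an expansion with exponents in $E$.
\end{enumerate}

\section{Expansion of the $b$-family of solutions}\label{sec-3}

Put $z=\delta\xi$ and $w=\delta W(\xi)$. With $\varepsilon_1=\lambda\delta$ and $\varepsilon_2=\delta^2$, equation (\ref{w-eq}) becomes
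\begin{equation}\label{W-eq}
\xi WW''+(\nu+1)\big(WW'-\xi(W')^2\big)-\frac{\varepsilon_1-\varepsilon_2\xi}{4\nu}W^2=\nu+1,\qquad W(0)=1 .
\end{equation}
We first treat $\varepsilon_1,\varepsilon_2$ as independent complex parameters. Let $|\varepsilon|:=|\varepsilon_1|+|\varepsilon_2|$ and $m:=2\nu+3$.

\begin{lemma}\label{lem-b}
There are $c_0,C>0$ such that, for $R\ge2$ and $|\varepsilon|<c_0R^{-m}$, problem \eqref{W-eq} has a nonvanishing solution on $\{\operatorname{Re}\xi>-\frac12,\ |\xi|<2R\}$. It is holomorphic in $(\xi,\varepsilon_1,\varepsilon_2)$ and satisfies
\begin{equation}\label{W-bound}
\Big|\frac{W}{1+\xi}-1\Big|+|W'-1|+|W''|\le CR^m|\varepsilon| .
\end{equation}
\end{lemma}

\begin{proof}
The domain is convex, and $|1+\xi|\ge\max\{|\xi|,\frac12\}$ on it. To a bounded holomorphic function $f$ we associate the function $W$ with $W''=f$, $W(0)=1$ and $W'(0)=1+\varepsilon_1/K$. If $\|f\|_\infty<\frac{1}{8R}$ and $|\varepsilon_1|\le K/4$, then $|W'-1|\le\frac12$, and so $|W/(1+\xi)-1|\le\frac12$. Thus the powers of $W$ are well defined.

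The value of $W'(0)$ makes (\ref{W-eq}) hold at $\xi=0$. By the rescaled form of (\ref{w-third}), equation (\ref{W-eq}) is therefore equivalent to $f=\mathcal Tf$, where
\begin{equation}\label{T}
(\mathcal Tf)(\xi):=\frac{1}{4\nu}\int_0^1y^{\nu+1}\frac{W(\xi)^{2\nu+1}}{W(y\xi)^{2\nu+1}}\Big[2(\varepsilon_1-\varepsilon_2y\xi)W'(y\xi)-\varepsilon_2W(y\xi)\Big]dy .
\end{equation}
The map $\mathcal T$ is holomorphic on the ball $\|f\|_\infty<\frac1{8R}$ and is bounded there by $CR^{m-1}|\varepsilon|$. By Cauchy's estimate, its Lipschitz constant on the closed ball of half that radius is at most $CR^m|\varepsilon|$. For small $c_0$ it is a contraction of the smaller ball. The fixed point is holomorphic in the parameters and satisfies $\|f\|_\infty\le CR^{m-1}|\varepsilon|$. Integration gives (\ref{W-bound}).
\end{proof}

By uniqueness for (\ref{u-eq}) and analytic continuation, $W$ does not depend on $R$. We now restore $\varepsilon_1=\lambda\delta$ and $\varepsilon_2=\delta^2$, with $\lambda$ in a bounded subset of $\mathbb C$. For $0\le\xi\le R$ and $|\delta|\le C^{-1}R^{-m}$ we obtain a convergent series
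\[
W=\sum_{n\ge0}\delta^nW_n(\xi;\lambda),\qquad W_0=1+\xi .
\]
The behavior of its coefficients at infinity is governed by the sets
\[
E_n:=\{j+l\nu-i:\ i,j,l\in\NN_0,\ j+l=n\}.
\]

\begin{lemma}\label{lem-b-exp}
For every $a\in\mathbb R$, the coefficient of $\delta^n$ in $W^a$ has an expansion at $\xi=\infty$ with exponents in $E_n+a$.
\end{lemma}

\begin{proof}
We have $E_n+E_{n'}\subset E_{n+n'}$. Moreover, $E_n$ and $E_n+1$ are subsets of $E_{n+1}$, the numbers $0$ and $-1$ belong to $E_n$, and $\nu\in E_n$ for $n\ge1$.

We show by induction that $W_n'$ and $W_n/(1+\xi)$ have exponents in $E_n$. If this is known up to some order, the binomial series for $(W/(1+\xi))^a$ gives the claim of the lemma up to the same order. The case $n=0$ is clear. For $n\ge1$, write (\ref{T}) as
\[
W''(\xi)=\frac{W(\xi)^{2\nu+1}}{4\nu\,\xi^{\nu+2}}\int_0^\xi y^{\nu+1}W(y)^{-2\nu-1}\big[2(\lambda\delta-\delta^2y)W'(y)-\delta^2W(y)\big]dy .
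\]
The bracket vanishes at $\delta=0$, so $W_n''$ depends only on $W_0,\dots,W_{n-1}$. For $1\le j\le n$, the coefficient of $\delta^j$ in the bracket has exponents in $E_j-1$. The coefficient of $\delta^j$ in the integrand thus has exponents in $E_j-\nu-1$, and that in the integral has exponents in $(E_j-\nu)\cup\{0\}=E_j-\nu$. The coefficient of $\delta^{n-j}$ in the prefactor has exponents in $E_{n-j}+\nu-1$. Hence $W_n''$ has exponents in $E_n-1$. By rule (ii), $W_n'$ has exponents in $E_n$ and $W_n$ has exponents in $E_n+1$.
\end{proof}

\begin{lemma}\label{lem-lambda1}
There is $\lambda_1\in(\lambda_*,d)$ such that $\lambda\le\lambda_1$ for all ground states with sufficiently large $b$.
\end{lemma}

\begin{proof}
Since $0<\lambda<d$, Lemma \ref{lem-b} with $R=2$ gives $u\ge b/C$ on $[0,\delta]$. So the right side of (\ref{test}) is at least $\delta^{\nu/2}/C$. Since $u\le U_b\le(K\delta)^{\nu/2}z^{-\nu}$, the left side is at most $2(d-\lambda)(K\delta)^{\nu/2}$.
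\end{proof}

\section{Expansion of the $c$-family of solutions}\label{sec-4}

By dominated convergence, the function $g$ in (\ref{g}) is continuous on $[0,\infty]\times\{\operatorname{Re}\lambda<d\}$. It is positive for real $\lambda$. We fix a thin open rectangle $\Omega\supset[0,\lambda_1]$, symmetric about the real axis and with closure in $\{\operatorname{Re}\lambda<d\}$, such that $C^{-1}\le\operatorname{Re}g\le|g|\le C$ for $\lambda\in\Omega$. The real powers of $G$ are then holomorphic in $\lambda\in\Omega$, and
\begin{equation}\label{kernel}
\mathcal G(y,s):=\frac{G(s)^{2p+2}}{G(y)^2}\quad\text{satisfies}\quad|\mathcal G(y,s)|\le C(1+s)^Ce^{-ps}\le C,\qquad 0<y\le s .
\end{equation}

We look for decaying solutions in the form
\begin{equation}\label{u-k}
u=(K\mu)^{\nu/2}z^{-\nu}G(z)\,k(z),\qquad k(\infty)=1,\qquad\text{so that}\quad c=(K\mu)^{\nu/2}\frac{\Gamma(\alpha)}{\Gamma(\nu)} .
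\end{equation}
Equation (\ref{u-eq}) turns into $(z^{1-\nu}G^2k')'=-\nu(\nu+1)\mu z^{-\nu-2}G^{2p+2}k^{2p+1}$. It is satisfied if
\begin{equation}\label{k-eq}
k(z)=1-\nu(\nu+1)\mu\int_z^\infty y^{\nu-1}\int_y^\infty s^{-\nu-2}\,\mathcal G(y,s)\,k(s)^{2p+1}\,ds\,dy .
\end{equation}

\begin{lemma}\label{lem-c}
There are $c_0,C>0$ such that, for $z_0>0$, $\lambda\in\Omega$ and $|\mu|<c_0z_0$, equation \eqref{k-eq} has exactly one solution on $[z_0,\infty)$ with $|k-1|\le\frac12$. It is holomorphic in $(\mu,\lambda)$ and satisfies
\begin{equation}\label{k-bound}
|k-1|+|Dk|\le C|\mu|/z .
\end{equation}
For every $a\in\mathbb R$, the coefficient of $\mu^n$ in $k^a$ has an expansion at $z=0$ with exponents in $T-n$, where $T:=\NN_0+\nu\NN_0$.
\end{lemma}

\begin{proof}
We have $\nu(\nu+1)\int_z^\infty y^{\nu-1}\int_y^\infty s^{-\nu-2}\,ds\,dy=\nu/z$. By (\ref{kernel}), the right side of (\ref{k-eq}) is therefore a contraction of the ball $\|k-1\|_\infty\le\frac12$ if $c_0$ is small. This gives existence, uniqueness, holomorphy and (\ref{k-bound}). By uniqueness, the Taylor coefficients in $\mu$ do not depend on $z_0$.

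All powers of $G$ have exponents in $T$. Suppose that the last claim holds below the order $n\ge1$. The coefficient of $\mu^{n-1}$ in $s^{-\nu-2}G^{2p+2}k^{2p+1}$ has exponents in $T-n-\nu-1$. Its integral over $(y,\infty)$ has exponents in $T-n-\nu$, since this set contains $0$. After multiplication by $y^{\nu-1}G(y)^{-2}$ and a second integration, the exponents lie in $T-n$. This is the claim for $k$ at order $n$, and the binomial series gives it for $k^a$.
\end{proof}

The next lemma shows that every ground state with large $b$ belongs to this family.

\begin{lemma}\label{lem-apriori}
There is $C_1\ge2$ such that every ground state with sufficiently large $b$ has the form \eqref{u-k} with $0<\mu\le C_1\delta$. The function $k$ solves \eqref{k-eq} on $(0,\infty)$, and satisfies $0<k\le1$ and \eqref{k-bound}.
\end{lemma}

\begin{proof}
Let $\varphi=z^{-\nu}G$. Both $u$ and $\varphi$ decay exponentially with their derivatives, so
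\[
z^{\nu+1}\varphi^2\,(u/\varphi)'=\frac14\int_z^\infty s^\nu\varphi\,u^{2p+1}\,ds>0 .
\]
Choose $\tau<\frac12$ with $(2p+1)\tau>\frac12$. Since $u\le U_b$ and $\lambda<d$, the point $z_\tau$ in (\ref{decay}) can be taken independent of $b$. Hence $u\le C\delta^{\nu/2}e^{-\tau z}$ for $z\ge1$. With Lemma \ref{lem-lambda1} and the bounds on $g$, this gives $(u/\varphi)'\le C\delta^{\nu/2}e^{-\eta z}$ for $z\ge1$. So $u/\varphi$ increases to a limit $(K\mu)^{\nu/2}\le C\delta^{\nu/2}$. One more integration gives (\ref{k-eq}), and (\ref{k-bound}) follows from (\ref{kernel}) and $k\le1$.
\end{proof}

\section{Matching the two families: the expansions in Theorem \ref{thm-main}}\label{sec-5}

We fix $\theta\in(0,\frac{1}{m+1})$ and set
\[
R:=\delta^{-\theta},\qquad z_0:=\delta R,\qquad \mu=\delta\rho .
\]
For small $\delta$, Lemmas \ref{lem-b} and \ref{lem-c} apply to all $\lambda\in\Omega$ and $|\rho|\le2C_1$. The two families take the same value at $z_0$ when
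\begin{equation}\label{rho}
\rho=\Big(\frac{R}{W(R)}\Big)^2\big[G(z_0)\,k(z_0;\delta\rho)\big]^{-2p}.
\end{equation}
The right side is holomorphic and equals $1+\OO(\delta^\eta)$ for $|\rho|\le2C_1$. So it is a contraction of the disk $|\rho|\le C_1$, with Lipschitz constant $\OO(\delta^\eta)$. Its fixed point $\rho(\lambda,\delta)=1+\OO(\delta^\eta)$ is holomorphic in $\lambda$, and is real for real $\lambda$. With this $\rho$, the function
\[
v(z):=\begin{cases}\delta^{-\nu}W(z/\delta)^{-\nu},&0\le z\le z_0,\\ \rho^{\nu/2}z^{-\nu}G(z)\,k(z;\delta\rho),&z\ge z_0,\end{cases}
\]
is continuous. By (\ref{W-bound}) and (\ref{k-bound}), uniformly in $z\ge0$ and $\lambda\in\Omega$,
\begin{equation}\label{v}
v=(\delta+z)^{-\nu}G(z)\,[1+\OO(\delta^\eta)] .
\end{equation}
Our matching function is
\[
F(\lambda,\delta):=\int_0^\infty z^\nu(\lambda-2z)v^2\,dz .
\]

\begin{lemma}\label{lem-match}
Let $\delta$ be small and $\lambda\in\Omega$ be real. A ground state with $u(0)=b$ exists if and only if $F(\lambda,\delta)=0$. In that case $u=(K\delta)^{\nu/2}v$.
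\end{lemma}

\begin{proof}
Let $u$ be a ground state. By Lemma \ref{lem-apriori}, and by uniqueness in (\ref{u-eq}), in Lemma \ref{lem-c} and in (\ref{rho}), it equals $(K\delta)^{\nu/2}v$. Then $F=0$ by (\ref{Poh}).

Conversely, $u=(K\delta)^{\nu/2}v$ is positive and solves (\ref{u-eq}) on each side of $z_0$, and its function $\mathcal E$ vanishes at $0$ and $\infty$. As $\Psi$ is continuous, (\ref{energy}) gives
\[
\tfrac14(K\delta)^\nu F=\mathcal E(z_0^-)-\mathcal E(z_0^+)=\big(D\Psi(z_0^-)\big)^2-\big(D\Psi(z_0^+)\big)^2 .
\]
By (\ref{W-bound}) and (\ref{k-bound}), both one-sided values of $D\Psi/\Psi$ at $z_0$ equal $-\frac\nu2+o(1)$. They have the same sign, so $F=0$ implies that $u$ is $C^1$ at $z_0$. Hence $u$ is a ground state.
\end{proof}

Let $S_\theta\subset[0,\infty)$ be the set of exponents of $\delta$ in finite products, the empty product included, of the quantities
\begin{equation}\label{gen}
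R^{-1},\quad z_0,\quad z_0^\nu,\quad\delta R^\nu,\qquad\text{and}\qquad
\begin{cases}\delta^{1-\nu},\ z_0^{1-\nu}&\text{if }\nu<1,\\ \delta^{\nu-1},\ R^{1-\nu}&\text{if }\nu>1.\end{cases}
\end{equation}
Each of them is a positive power of $\delta$. Let $\mathcal A$ be the algebra of functions of $(\lambda,\delta)$, holomorphic in $\lambda\in\Omega$, which have an expansion at $\delta=0$ with exponents in $S_\theta$. It contains $\delta=z_0R^{-1}$, as well as $\log R$ and $\log z_0$.

\begin{lemma}\label{lem-F}
We have $\rho\in\mathcal A$. Moreover, $F\in\mathcal A$ if $\nu\le1$, and $\delta^{\nu-1}F\in\mathcal A$ if $\nu>1$. The leading terms are
\begin{equation}\label{F-lead}
\begin{aligned}
F&=4\nu^2B(\lambda)+\OO(\delta^\eta),&&\nu<1,\\
L^{-1}F&=\lambda+L^{-1}F_0(\lambda)+\OO(\delta^\eta),&&\nu=1,\\
\delta^{\nu-1}F&=I\lambda+\OO(\delta^\eta),&&\nu>1,
\end{aligned}
\end{equation}
where $F_0$ is holomorphic and $I:=\int_0^\infty\xi^\nu(1+\xi)^{-2\nu}d\xi=4\nu^2/\kappa$.
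\end{lemma}

\begin{proof}
We truncate the Taylor series of Sections \ref{sec-3} and \ref{sec-4} after $N$ terms. By Cauchy's estimates, the relative error in a power of $W$ on $[0,R]$ is $\OO((\delta R^m)^N)$. The error in a power of $k$ on $[z_0,\infty)$ is $\OO(R^{-N})$. By rule (iv), it suffices to treat each term of these series separately. For $j+l=n$ we have
\begin{equation}\label{monomials}
\delta^nR^{j+l\nu-i}=z_0^j(\delta R^\nu)^lR^{-i},\qquad \delta^nz_0^{-n}=R^{-n}.
\end{equation}
By Lemma \ref{lem-b-exp}, it follows that $W(R)/R\in\mathcal A$. Clearly $G(z_0)\in\mathcal A$. By Lemma \ref{lem-c}, $k(z_0;\delta\rho)\in\mathcal A$ whenever $\rho\in\mathcal A$ and $|\rho|\le C_1$. So the iterates of (\ref{rho}) starting from $1$ lie in $\mathcal A$. The $n$th iterate differs from the fixed point by $\OO(\delta^{n\eta})$, hence $\rho\in\mathcal A$.

Next,
\[
F=\delta^{1-\nu}\int_0^R\xi^\nu(\lambda-2\delta\xi)W^{-2\nu}\,d\xi+\rho^\nu\int_{z_0}^\infty z^{-\nu}(\lambda-2z)G^2k^2\,dz .
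\]
In the first integrand, the coefficient of $\delta^n$ has exponents in $E_n-\nu$ at infinity. In the second, the coefficient of $\mu^n$ has exponents in $T-n-\nu$ at zero. By rule (ii) and (\ref{monomials}),
\[
F\in\delta^{1-\nu}\mathcal A+z_0^{1-\nu}\mathcal A+\mathcal A .
\]
Since $\delta^{\nu-1}z_0^{1-\nu}=R^{1-\nu}$, the membership claims follow.

The terms with exponent zero can be read off from (\ref{v}). For $\nu<1$, the function $F$ tends to $\int_0^\infty z^{-\nu}(\lambda-2z)G^2dz$, which equals $4\nu^2B(\lambda)$ by (\ref{Poh-lin}) and (\ref{G-series}). For $\nu=1$, we get $F=\lambda L+\OO(1)$. For $\nu>1$, the substitution $z=\delta\xi$ and dominated convergence give $\delta^{\nu-1}F\to I\lambda$.
\end{proof}

We now prove all claims of Theorem \ref{thm-main} except (\ref{profile}). Denote the left side of (\ref{F-lead}) by $f$, and the right side without its remainder by $f_0$.

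\medskip
\textbf{Existence and uniqueness.} As $\delta\to0$, the function $f$ converges locally uniformly in $\Omega$ to $4\nu^2B(\lambda)$, $\lambda$ or $I\lambda$. The only zero of the limit in $\Omega$ is $\lambda_*$, and it is simple. Indeed, for $\nu<1$ and $\operatorname{Re}\alpha>0$, the only pole of $\Gamma(\alpha-\nu)$ is $\alpha=\nu$. Take a slightly smaller symmetric rectangle which still contains $[0,\lambda_1]$ in its interior. By Rouch\'e's theorem, $f$ has exactly one zero there. This zero is real by symmetry and tends to $\lambda_*$. By Lemmas \ref{lem-basic}, \ref{lem-lambda1} and \ref{lem-match}, it is the only real $\lambda$ which admits a ground state with $u(0)=b$.

\medskip
\textbf{Expansion with exponents in $S_\theta$.} Let $\Lambda$ be the zero of $f_0$ near $\lambda_*$. If $\nu\ne1$, then $\Lambda=\lambda_*$. If $\nu=1$, then $\Lambda$ is holomorphic in $1/L$ and vanishes at $L=\infty$, by the implicit function theorem. Consider the map
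\[
\lambda\mapsto\lambda-f(\lambda)/f_0'(\Lambda)
\]
on the disk $|\lambda-\Lambda|\le\delta^{\eta/2}$. It moves the center by $\OO(\delta^\eta)$ and has derivative $\OO(\delta^{\eta/2})$. Thus it is a contraction of the disk, and its iterates starting from $\Lambda$ approximate $\lambda(b)$ to every order. In particular,
\begin{equation}\label{rough}
\lambda(b)=\lambda_*+\OO(\delta^\eta)\ \text{ if }\nu\ne1,\qquad \lambda(b)=\OO(1/L)\ \text{ if }\nu=1 .
\end{equation}
Apply Taylor's formula at $\Lambda$ to the coefficients in the expansion of $f$. By induction, each iterate has an expansion with exponents in $S_\theta$. Its coefficients are polynomials in $L$ if $\nu\ne1$. If $\nu=1$, they lie in the field of germs meromorphic at $L=\infty$. A nonzero germ behaves like a power of $L$, so such expansions are also unique and obey rule (iv). Hence $\lambda(b)$ has an expansion of this type. The same holds for
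\[
b\,c(b)=K^\nu\rho(\lambda(b),\delta)^{\nu/2}\,\Gamma(\alpha)/\Gamma(\nu).
\]

\medskip
\textbf{Reduction of the exponents to $S$.} The functions $\lambda(b)$ and $b\,c(b)$ do not depend on $\theta$. So an exponent $\sigma$ with a nonzero coefficient belongs to $S_\theta$ for every $\theta\in(0,\frac1{m+1})$.

If $\nu\le1$, each quantity in (\ref{gen}) has the form $\delta^{\sigma'}z_0^\beta$ with $\sigma'\in S$ and $\beta\in\mathbb Z+\nu\mathbb Z$, because $R^{-1}=\delta z_0^{-1}$ and $\delta R^\nu=\delta^{1-\nu}z_0^\nu$. If $\nu>1$, each has the form $\delta^{\sigma'}R^{-\beta}$, because $z_0=\delta R$ and $\nu\in S$. Thus, for every $\theta$,
\[
\sigma=\sigma'+\beta(1-\theta)\quad(\nu\le1),\qquad\sigma=\sigma'+\beta\theta\quad(\nu>1),
\]
with $(\sigma',\beta)$ in the countable set $S\times(\mathbb Z+\nu\mathbb Z)$. Two different values of $\theta$ must share a pair $(\sigma',\beta)$. For this pair $\beta=0$, and so $\sigma\in S$. This proves (\ref{full}).

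\medskip
\textbf{Differentiation.} Fix a small $\delta_1>0$, freeze $z_0=\delta_1^{1-\theta}$, and let $\delta$ vary in the complex disk $|\delta-\delta_1|<\delta_1/2$. For $0\le z\le z_0$, the point $z/\delta$ lies in the domain of Lemma \ref{lem-b} with the parameter $\delta_1^{-\theta}$. Hence $\rho$, $v$ and $F$ can be constructed as before, with $R=z_0/\delta$ in (\ref{rho}). They are holomorphic in $\delta$, and (\ref{v}) still holds.

Since $|\delta+z|$ is comparable to $\delta_1+z$, the function $f$ has the same limit as $\delta_1\to0$, uniformly on the disk. Its simple zero is therefore a bounded holomorphic function of $\delta$. For real $\delta$ this zero yields a ground state, as in Lemma \ref{lem-match}, so it equals $\lambda(b)$. By Cauchy's estimates, every derivative of $\lambda(b)$ and of $b\,c(b)$ with respect to $L$ is bounded.

Now let $\mathcal R=\OO(\delta^N)$ be a remainder in (\ref{full}). All its derivatives in $L$ are bounded. The Landau--Kolmogorov inequality
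\[
\|\mathcal R^{(j)}\|_\infty\le C_j\|\mathcal R\|_\infty^{1/2}\|\mathcal R^{(2j)}\|_\infty^{1/2}
\]
on the half-line $[L,\infty)$ gives $\mathcal R^{(j)}=\OO(\delta^{N/2})$. Since $N$ is arbitrary, the expansions can be differentiated term by term.

\section{Pointwise estimates and the proof of Theorem \ref{thm-terms}}\label{sec-6}

In this section $\lambda=\lambda(b)$, $u=u_b$ and $h:=u/(U_bG)$. Let $\ell:=1+|\log z|$. We define $\omega(z):=1$ for $z>1$ and, for $0<z\le1$,
\[
\omega(z):=\begin{cases}z+|B(\lambda)|z^\nu,&\nu<1,\\ z(1+\lambda|\log z|),&\nu=1,\\ \lambda z+z^{\min\{\nu,2\}},&\nu>1,\ \nu\ne2,\\ \lambda z+z^2\ell,&\nu=2.\end{cases}
\]
Then $|G-1|\le C\omega$. For $\nu<1$ this follows from (\ref{G-series}). For $\nu=1$ it holds because the logarithmic part of $G$ is $-\frac\lambda4zM_+\log z$. For $\nu>1$ it follows from (\ref{G-special}) and $\partial_\lambda G=\OO(z)$. Let $q:=1$ for $\nu\le1$ and $q:=\min\{\nu,2\}$ for $\nu>1$. Then $q<\nu+1$ and
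\begin{equation}\label{omega}
C^{-1}\omega(y)\le\omega(s)\le C(s/y)^q\,\omega(y),\qquad0<y\le s .
\end{equation}

\begin{lemma}\label{lem-h}
We have $\|h-1\|_\infty\le Ce_\delta$, where $e_\delta:=\delta\int_\delta^\infty\omega(y)y^{-2}\,dy$.
\end{lemma}

\begin{proof}
Note that $e_\delta\to0$ and $\delta+\omega(\delta)\le Ce_\delta$. Lemma \ref{lem-b} with $R=2$ therefore gives $h=1+\OO(e_\delta)$ on $[0,2\delta]$.

The function $\bar k:=z^\nu(z+\mu)^{-\nu}$ solves (\ref{k-eq}) with $\mathcal G$ replaced by $1$. Both $k$ and $\bar k$ take values in $(0,1]$. By (\ref{kernel}) and (\ref{omega}), $|\mathcal G(y,s)-1|\le C(s/y)^q\omega(y)$. Hence $\zeta(z):=\sup_{s\ge z}|k(s)-\bar k(s)|$ satisfies
\[
\zeta(z)\le C\delta\int_z^\infty[\omega(y)+\zeta(y)]\,y^{-2}\,dy .
\]
Gronwall's inequality gives $\zeta(\delta)\le Ce_\delta$. Therefore
\[
h(z)=\Big(\frac{\rho^{1/2}(z+\delta)}{z+\rho\delta}\Big)^\nu[1+\OO(e_\delta)],\qquad z\ge\delta .
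\]
At $z=2\delta$ the two estimates give $3\rho^{1/2}/(2+\rho)=1+\OO(e_\delta)$. The left side has a nonzero derivative at $\rho=1$, and $\rho\to1$. So $\rho=1+\OO(e_\delta)$, and the lemma follows.
\end{proof}

For $\nu\le2$ we use a second Pohozaev identity, whose weight is concentrated near $z=\delta$. Its multiplier is a product of two solutions of the linear equation, as in the three-dimensional argument of \cite{BN}; see also \cite{SW}. Let
\[
\Pi:=M_+G,\qquad H:=G^{2p+2}D\Pi,\qquad\langle\phi\rangle:=\delta^{\nu+1}\int_0^\infty\frac{z^\nu\phi(z)}{(\delta+z)^{2\nu+2}}\,dz .
\]
The function $H$ decays exponentially, uniformly for $\lambda\in\Omega$. For $|s|<\nu+1$,
\begin{equation}\label{moments}
\langle z^s\rangle=a(s)\delta^s,\qquad a(s):=\frac{\Gamma(\nu+1+s)\Gamma(\nu+1-s)}{\Gamma(2\nu+2)},
\end{equation}
and $\langle z^s\log z\rangle$ is obtained by differentiation in $s$.

\begin{lemma}\label{lem-H}
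If $\nu\le2$, then $|\langle H\rangle|\le Ce_\delta\,\omega(\delta)$.
\end{lemma}

\begin{proof}
Let $\Psi_1=z^{\nu/2}M_+$, $\Psi_2=z^{-\nu/2}G$ and $\mathcal W_i=\Psi_iD\Psi-\Psi D\Psi_i$. By (\ref{Psi-eq}), $D\mathcal W_i=-\frac14\Psi_i\Psi^{2p+1}$. Since $\Pi=\Psi_1\Psi_2$, it follows that
\[
D\Big[\mathcal W_1\mathcal W_2+\frac{\Pi\,\Psi^{2p+2}}{4(p+1)}\Big]=\frac{p+2}{4(p+1)}\Psi^{2p+2}D\Pi .
\]
By (\ref{u-k}), both Wronskians are bounded. Also, $\mathcal W_1$ vanishes at $0$, $\mathcal W_2$ vanishes at $\infty$, and $\Pi\Psi^{2p+2}$ vanishes at both ends. Integration against $dz/z$ gives $\langle Hh^{2p+2}\rangle=0$. The series at $z=0$ show, as for $G-1$, that $|H|\le C\omega$. Finally, $\langle\omega\rangle\le C\omega(\delta)$ by (\ref{omega}), and Lemma \ref{lem-h} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{profile}]
By (\ref{rough}), $e_\delta=\OO(\delta)$ for $\nu>1$ and $e_\delta=\OO(\delta L)$ for $\nu=1$. Let $\nu<1$ and $B=B(\lambda)$. By (\ref{G-series}), $H=\nu Bz^\nu+\OO(z+B^2z^{2\nu})$ for all $z>0$. Lemma \ref{lem-H} yields
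\[
|B|\delta^\nu\le C\big[\delta+B^2\delta^{2\nu}+e_\delta(\delta+|B|\delta^\nu)\big].
\]
Hence $B=\OO(\delta^{1-\nu})$, and so $e_\delta=\OO(\delta L)$. In all cases, (\ref{profile}) follows from Lemma \ref{lem-h}. The proof of Theorem \ref{thm-main} is complete.
\end{proof}

\begin{remark}\label{rem-sharp}
Since $h=\rho^{\nu/2}(1+\delta/z)^\nu k$, equation \eqref{k-eq} shows that $\delta^{-1}(\log h)'$ converges locally uniformly on $(0,\infty)$ to
\[
\chi(z)=\nu(\nu+1)z^{\nu-1}\int_z^\infty s^{-\nu-2}\,\mathcal G(z,s)\big|_{\lambda=\lambda_*}ds-\frac{\nu}{z^2}.
\]
By \eqref{kernel}, $\chi<0$ for large $z$. Hence $\|h-1\|_\infty\ge\delta/C$ in every dimension. For $d\le4$, formula \eqref{G-special} gives $z\chi(z)\to-(2+p)$ as $z\to0$. Then $\chi$ is not integrable, and so $\delta^{-1}\|h-1\|_\infty\to\infty$.
\end{remark}

We turn to Theorem \ref{thm-terms}. In the first four cases we expand $H$, denote the remainder by $\tilde H$, and apply Lemma \ref{lem-H}. For $\nu\ne1$, the coefficient of $z$ in $\Pi$ is $\pi_1(\lambda):=\frac{\lambda}{2(\nu^2-1)}$. From (\ref{moments}),
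\begin{equation}\label{ratios}
\nu a(\nu)=\frac{1}{2+p},\qquad\frac{\pi_1(\lambda)a(1)}{\nu a(\nu)}=\frac\lambda\kappa,\qquad\frac{a(2)}{a(1)}=\frac{\nu+2}{\nu-1}\ \ (\nu>1).
\end{equation}

\medskip
\textbf{Case $2<d<4$.} We have shown that $B=\OO(\delta^{1-\nu})$. Hence $\lambda-\lambda_*=\OO(\delta^{1-\nu})$ and $\langle H\rangle=\OO(\delta^2L)$. At $\lambda=\lambda_*$ we have $G=e^{-z/2}$ and $\Pi=\nu\int_0^1t^{\nu-1}e^{-(1-t)z}dt$. Thus
\[
H_*(z):=H(z;\lambda_*)-\pi_1(\lambda_*)z=\nu z\int_0^1t^{\nu-1}(1-t)\big[1-e^{-(2+p-t)z}\big]dt .
\]
For $z\le1$, the function $H$ is smooth in the three variables $z$, $Bz^\nu$ and $\lambda$. For $z\ge1$, the derivative $\partial_\lambda H$ is bounded. Therefore
\[
H=\nu Bz^\nu+\pi_1(\lambda)z+H_*+\tilde H,\qquad|\tilde H|\le C\big[\delta^{2-2\nu}z^{2\nu}+\delta^{1-\nu}\min\{z^{1+\nu},z\}\big],
\]
and $\langle\tilde H\rangle=\OO(\delta^2L)$. Next, $|H_*|\le C\min\{z^2,z\}$, and the weight $z^\nu(\delta+z)^{-2\nu-2}$ differs from $z^{-\nu-2}$ by at most $Cz^{-\nu-2}\min\{1,\delta/z\}$. So
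\[
\langle H_*\rangle=\delta^{\nu+1}\int_0^\infty z^{-\nu-2}H_*\,dz+\OO(\delta^2)=\frac{J\,\delta^{\nu+1}}{2+p}+\OO(\delta^2).
\]
Dividing $\langle H\rangle$ by $\nu a(\nu)\delta^\nu$ and using (\ref{ratios}), we obtain (\ref{t1}).

\medskip
\textbf{Case $d=4$.} Here $\alpha=1-\frac\lambda4$ and $M_+=1-\frac\lambda8z+\OO(z^2)$. The logarithmic series \cite[13.1.6]{AS} begins with
\[
G=1-\frac z2-\frac{\lambda z}{4}\big[\log z+\psi(\alpha)+2\gamma-1\big]+\OO\big(z^2(1+\lambda|\log z|)\big).
\]
Consequently,
\[
H=-\frac z4\Big[2+\lambda\big(\log z+\psi(\alpha)+2\gamma+\tfrac12\big)\Big]+\tilde H,\qquad|\tilde H|\le C\min\{z^2,z\}(1+\lambda|\log z|)^2 .
\]
Since $\lambda L$ is bounded, both $\langle\tilde H\rangle$ and $\langle H\rangle$ are $\OO(\delta^2L)$. As $\langle z\log z\rangle=(\frac32-L)\langle z\rangle$, this gives (\ref{t2}).

\medskip
\textbf{Case $4<d<6$.} By (\ref{M}), (\ref{G-series}) and the evenness of $M_\pm$ at $\lambda=0$,
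\[
H=\pi_1(\lambda)z+\nu B(\lambda)z^\nu+\frac{z^2}{4-\nu^2}+\tilde H,\qquad|\tilde H|\le C\big[\lambda z^2+\min\{z^{2\nu},z^2\}\big].
\]
Both $\langle\tilde H\rangle$ and $\langle H\rangle$ are $\OO(\lambda\delta^2+\delta^{\nu+1})$. By (\ref{ratios}),
\[
\lambda+\kappa B(\lambda)\delta^{\nu-1}-A\delta=\OO(\lambda\delta+\delta^\nu).
\]
This gives first $\lambda=\OO(\delta^{\nu-1})$ and then (\ref{t3}).

\medskip
\textbf{Case $d=6$.} At $\lambda=0$, formulas (\ref{M}) and (\ref{G-special}) give
\[
M_+=1+\frac{z^2}{32}+\OO(z^4),\qquad G=1+\frac{z^2}{8}\Big(\log\frac z4+\gamma-\frac12\Big)+\OO(z^4\ell).
\]
Also, $\partial_\lambda(H-\frac\lambda6z)=\OO(z^2\ell)$. Hence
\[
H=\frac{\lambda z}{6}+\frac{z^2}{4}\Big(\log\frac z4+\gamma+\frac14\Big)+\tilde H,\qquad|\tilde H|\le C\big[\lambda z^2\ell+\min\{z^4,z^2\}\ell^2\big].
\]
We have $\langle z^2\rangle=4\delta\langle z\rangle$ and $\langle z^2\log z\rangle=(\frac{25}{12}-L)\langle z^2\rangle$. Lemma \ref{lem-H} gives
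\[
\lambda-6\delta\big(L+\log4-\gamma-\tfrac73\big)=\OO(\lambda\delta L+\delta^2L).
\]
This gives first $\lambda=\OO(\delta L)$ and then (\ref{t4}).

\medskip
For $d>6$ we return to (\ref{Poh}). With $\Theta:=1-(u/U_b)^2$, it reads
\begin{equation}\label{Theta-id}
I\,\delta^{1-\nu}(\lambda-A\delta)=\int_0^\infty\frac{z^\nu(\lambda-2z)}{(\delta+z)^{2\nu}}\,\Theta(z)\,dz .
\end{equation}
We need a bound on $\Theta$ near the origin. By (\ref{energy}) and (\ref{E-w}),
\begin{equation}\label{w2}
4\nu^2\frac{w''}{w}=(\nu+1)\int_1^\infty y^\nu\Big(2y-\frac\lambda z\Big)\frac{u(yz)^2}{u(z)^2}\,dy+1-\frac\lambda z .
\end{equation}
Proposition \ref{prop-global} gives $0<\lambda<A\delta$, and $u(yz)/u(z)\le(2/y)^\nu$ for $z\ge\delta$ and $y\ge1$. Hence $0\le w''\le Cw$ for $z\ge\delta$. The same bound holds for $z\le\delta$ by (\ref{W-bound}) with $R=2$, since $|\varepsilon|=\OO(\delta^2)$. As $w(0)=\delta$ and $w'(0)=1+\OO(\delta^2)$, integration over $[0,1]$ gives $w\le C(\delta+z)$ and then $w-\delta-z=\OO((\delta+z)^3)$. Therefore
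\begin{equation}\label{Theta-bound}
0\le\Theta(z)\le C\min\{1,(\delta+z)^2\},\qquad z\ge0 .
\end{equation}

\medskip
\textbf{Case $6<d<10$.} The integrand in (\ref{Theta-id}) is dominated by the integrable function $C\min\{z^{3-\nu},z^{1-\nu}\}$. By (\ref{profile}), the integral tends to $2\int_0^\infty z^{1-\nu}(G(z;0)^2-1)\,dz$. From (\ref{G-special}),
\[
G(z;0)=1+\frac{z^2}{8(2-\nu)}+B_0z^\nu+\OO(z^4).
\]
Inserting this series into (\ref{Poh-lin}), we find that the limit equals $-4\nu^2B_0$. Since $4\nu^2/I=\kappa$, we obtain (\ref{t5}).

\medskip
\textbf{Case $d=10$.} Let $z\to0$ and $z/\delta\to\infty$. By (\ref{Theta-bound}), $u(yz)/u(z)\to y^{-4}$ for each $y\ge1$. So (\ref{w2}) gives $w''=(\frac{3}{32}+o(1))z$ in this regime. Integrating twice, and using $0\le w''\le C(\delta+z)$ near the origin, we get $w-\delta-z=(\frac1{64}+o(1))z^3$. Thus $\Theta=(\frac18+o(1))z^2$, and the integrand in (\ref{Theta-id}) equals $-(\frac14+o(1))z^{-1}$.

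For each fixed $N$, the ranges $z<N\delta$ and $z>1/N$ contribute $\OO(1)$, by (\ref{Theta-bound}). So the integral equals $-\frac14L+o(L)$. Since $I=\frac1{105}$, we obtain (\ref{t6}).

\medskip
\textbf{Case $d>10$.} By (\ref{Theta-id}) and (\ref{Theta-bound}), $\lambda=A\delta+\OO(\delta^3)$. Thus $(\varepsilon_1,\varepsilon_2)=\delta^2(A+o(1),1)$. Put $X:=1+\xi$. For fixed $\xi$, Lemma \ref{lem-b} gives $W=X+\delta^2V+o(\delta^2)$, where
\[
\big(\xi^{\nu+2}X^{-2\nu-1}V''\big)'=\frac{2A-1-3\xi}{4\nu}\,\xi^{\nu+1}X^{-2\nu-1},\qquad V(0)=0,\quad V'(0)=\frac AK .
\]
The regular solution is $V=\frac{X^3+X-2}{8\nu(\nu-2)}$, and $\delta^{-2}\Theta(\delta\xi)\to2\nu V/X$. Since $\nu>4$, the bound (\ref{Theta-bound}) justifies dominated convergence in (\ref{Theta-id}) in the variable $\xi$:
\[
\lim_{\delta\to0}\frac{\lambda-A\delta}{\delta^3}=\frac{1}{4(\nu-2)I}\int_0^\infty\frac{\xi^\nu}{X^{2\nu}}(A-2\xi)\Big(X^2+1-\frac2X\Big)d\xi .
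\]
The moments $x_j:=I^{-1}\int_0^\infty\xi^\nu X^{j-2\nu}d\xi$ satisfy $x_0=1$ and $x_j=\frac{2\nu-j}{\nu-1-j}\,x_{j-1}$ for $0\le j\le3$. Also, $A-2\xi=2(x_1-X)$. So the limit equals
\[
-\frac{x_3-x_1x_2-2(1-x_1x_{-1})}{2(\nu-2)}=-\frac{\nu+1}{2(\nu-2)^2}\left[\frac{4(2\nu-1)(\nu-1)}{(\nu-2)(\nu-3)(\nu-4)}+\frac1\nu\right].
\]
This is the coefficient in (\ref{t7}), and the proof of Theorem \ref{thm-terms} is complete.

\end{document}
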